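# Pisier's counterexample to the Halmos problem: a proof by wandering vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Pisier's theorem: for each $\varepsilon>0$, some operator $T$ on $\ell_2$ satisfies $\|p(T)\|\le(1+\varepsilon)\|p\|_\infty$ for all polynomials $p$ and is not similar to a contraction. The underlying estimate for vectorial Hankel operators is obtained in full generality from an orthonormal expansion and the product rule. The proof uses no form of Nehari's theorem, no martingales and no BMO duality.

**Contents:**

§0. Introduction
§1. Main results
§2. Wandering vectors
§3. Proof of Theorem 1.1
§4. Interpretation on cyclic subspaces

## §0. Introduction

Let $\mathbf T$ be the unit circle, and write $\|p\|_\infty=\sup_{\mathbf T}|p|$. A Hilbert space operator $T$ is *polynomially bounded* if $\|p(T)\|\le c\|p\|_\infty$ for some constant $c$ and all polynomials $p$. It is *similar to a contraction* if $T=L^{-1}RL$ with $L$ invertible and $\|R\|\le1$. By von Neumann's inequality, the second property implies the first. Halmos [Ha1] asked whether the converse holds.

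Pisier [Pi] showed that it does not. His example is an operator-valued version of a $2\times2$ block matrix studied by Foias–Williams and by Peller, with two shifts on the diagonal and a Hankel operator $\Gamma$ in the corner. The hard part is polynomial boundedness, which amounts to the estimate
$$\|\Gamma(p'g)\|\le c\,\|p\|_\infty\|g\|\tag{0.1}$$
for all $g$ in a vector-valued Hardy space. Pisier proved (0.1) with martingales. Kislyakov [K] used singular integrals instead, and McCarthy [M] used vector-valued $H^1$–BMO duality.

The simplest proof known to us is that of Davidson and Paulsen [DP]. It rests on the vectorial Nehari theorem of Page [Pag], which allows them to replace $\Gamma$ by a Hankel operator with entries in $\ell_2$. The latter has a bounded product with differentiation, and the product rule then gives (0.1). The replacement is needed because the product of $\Gamma$ itself with differentiation is unbounded.

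We keep $\Gamma$ and let the differentiation depend on $g$. The shift-invariant subspace generated by $g$ has an orthonormal basis $\theta,z\theta,z^2\theta,\dots$, and we differentiate by the rule $v\theta\mapsto v'\theta$. A direct computation (Lemma 2.2) shows that the product of $\Gamma$ with this differentiation is bounded, uniformly in $g$. The Nehari–Page theorem and the auxiliary Hankel operator are then unnecessary.

The example, and its test against anticommuting operators, are Pisier's. The product rule and the weighted sum in Lemma 2.2 come from [DP]. The existence of $\theta$ is the classical wandering vector argument for Beurling's theorem [Ha2]. It is a form of inner–outer factorization, which also underlies a classical proof of Nehari's theorem, but the case we need takes only a few lines. Our contribution is to apply it directly to $g$ in (0.1). The proofs of Theorem 1.1 and Corollary 1.2 do not depend on any of the results just cited.

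**Notation and background.** For a Hilbert space $H$, let $L^2(H)$ be the $H$-valued $L^2$ space of $\mathbf T$ with normalized Lebesgue measure. Write $L^2(H)=H^2_-(H)\oplus H^2(H)$, where the summands correspond to negative and nonnegative Fourier frequencies. Let $Q$ be the projection onto $H^2_-(H)$, and put
$$Sg=zg\quad(g\in H^2(H)),\qquad Xf=Q(zf)\quad(f\in H^2_-(H)).$$
For a polynomial $p$ and $f\in L^2(H)$ we have $Q(pf)=Q(p\,Qf)$. Hence $p(X)f=Q(pf)$ on $H^2_-(H)$, and both $p(X)$ and $p(S)$ have norm at most $\|p\|_\infty$.

A continuous function $\Phi:\mathbf T\to B(H)$ defines a Hankel operator $\Gamma g=Q(\Phi g)$ from $H^2(H)$ to $H^2_-(H)$. It satisfies
$$\Gamma(pg)=p(X)\Gamma g.\tag{0.2}$$
Induction on powers then gives
$$T_\Gamma=\begin{pmatrix}X&\Gamma\\0&S\end{pmatrix}\quad\Longrightarrow\quad p(T_\Gamma)=\begin{pmatrix}p(X)&\Gamma p'(S)\\0&p(S)\end{pmatrix}.\tag{0.3}$$

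We also need the standard anticommuting symmetries. Let $H_0$ have an orthonormal basis $(e_A)$ indexed by the finite sets $A$ of positive integers. For $n\ge1$, define
$$W_ne_A=(-1)^{\#\{j\in A:\ j<n\}}\,e_{A\triangle\{n\}}.$$
These operators are self-adjoint unitaries, and $W_jW_k=-W_kW_j$ for $j\ne k$. The next lemma is a case of the matrix von Neumann inequality. We include a proof, using the usual isometric dilation of Sz.-Nagy.

**Lemma 0.1.** *For every contraction $R$ on a Hilbert space $K$ and all scalars $\alpha_1,\dots,\alpha_N$,*
$$\Big\|\sum_k\alpha_kW_k\otimes R^k\Big\|^2\le2\sum_k|\alpha_k|^2 .$$

**Proof.** The operator $V(x_0,x_1,\dots)=(Rx_0,(I-R^*R)^{1/2}x_0,x_1,\dots)$ is an isometry on $\ell_2(K)$, and $R^k$ is the compression of $V^k$ to the first coordinate. So it suffices to bound $Z=\sum\alpha_kW_k\otimes V^k$. Put $Z_1=\sum\bar\alpha_kW_k\otimes V^{N-k}$. Since $V^{*(N-k)}V^{N-j}=V^{*j}V^k$,
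$$Z^*Z+Z_1^*Z_1=\sum_{j,k}\bar\alpha_j\alpha_k\,(W_jW_k+W_kW_j)\otimes V^{*j}V^k=2\sum_k|\alpha_k|^2\,I.\qquad\blacksquare$$

## §1. Main results

**Theorem 1.1.** *Let $(C_n)_{n\ge1}$ be operators on $H$ such that*
$$\Big\|\sum\alpha_nC_n\Big\|^2\le\sum|\alpha_n|^2\tag{1.1}$$
*for all finitely supported scalar sequences $(\alpha_n)$. Let $(m_n)_{n\ge1}$ be scalars such that*
$$B^2:=\sup_{k\ge1}\ k^2\sum_{n\ge k}\frac{|m_n|^2}{n^2}<\infty.\tag{1.2}$$
*Then the series $\Phi(z)=\sum_{n\ge1}\frac{m_n}{n}z^{-n}C_n$ converges uniformly on $\mathbf T$, and its Hankel operator $\Gamma$ satisfies*
$$\|\Gamma p'(S)\|\le2B\|p\|_\infty\tag{1.3}$$
*for every polynomial $p$. For $x\in H$, the coefficient of $z^{-1}$ in $\Gamma(p'x)$ is*
$$\sum_{n\ge1}m_n\hat p(n)\,C_nx.\tag{1.4}$$

**Corollary 1.2.** *For every $\varepsilon>0$ there is an operator $T$ on $\ell_2$ which satisfies $\|p(T)\|\le(1+\varepsilon)\|p\|_\infty$ for all polynomials $p$ and is not similar to a contraction.*

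**Proof.** Take $H=H_0$ and $C_n=W_n/\sqrt2$. Then (1.1) is Lemma 0.1 with $R=1$. Let $m_n=1$ when $n$ is a power of $2$, and $m_n=0$ otherwise, so that $B^2=4/3$. Put $\delta=\varepsilon/(2B)$ and $T=T_{\delta\Gamma}$. This operator acts on $L^2(H_0)\cong\ell_2$. By (0.3) and (1.3),
$$\|p(T)\|\le(1+\varepsilon)\|p\|_\infty.$$

Let $Jx=(0,x)$ embed $H_0$ as the constant functions, and let $E(f,g)$ be the coefficient of $z^{-1}$ in $f$. By (0.3) and (1.4), $ET^nJ=\delta W_n/\sqrt2$ whenever $n$ is a power of $2$.

Suppose that $T=L^{-1}RL$ with $\|R\|\le1$. For $\Lambda=\{2,4,\dots,2^N\}$ we get
$$\frac{\delta}{\sqrt2}\sum_{n\in\Lambda}W_n\otimes W_n=(I\otimes EL^{-1})\Big(\sum_{n\in\Lambda}W_n\otimes R^n\Big)(I\otimes LJ).$$
Each $W_n\otimes W_n$ with $n\in\Lambda$ fixes the vector $\sum_{A\subset\Lambda}e_A\otimes e_A$, so the left side has norm $\delta N/\sqrt2$. By Lemma 0.1, the right side has norm at most $\|L\|\|L^{-1}\|\sqrt{2N}$. This is impossible for large $N$. $\blacksquare$

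**Remark 1.3.** Theorem 1.1 contains Theorems 1.1 and 1.5 of [Pi], in the numbering of the arXiv version. The hypothesis of the latter is
$$\sum_{2^{j-1}<n\le2^j}|m_n|^2\le M^2\qquad(j\ge0).$$
Splitting (1.2) into dyadic blocks gives $B^2\le M^2(1+1+\frac14+\frac1{16}+\cdots)=\frac73M^2$. The former concerns an increasing sequence $(K_j)$ with $2^{j-1}<K_j\le2^j$ for $j>1$. For it, take $m$ to be the indicator of $\{K_j\}$, place the $j$-th given operator at index $K_j$, and put $0$ at the other indices.

To match the bilinear notation of [Pi], fix a conjugation $y\mapsto\bar y$ on $H$. The pairing $(f,h)\mapsto\langle f,\bar z\bar h\rangle$ identifies $H^2_-(H)$ with $H^2(H)^*$. Under this identification, $X$ is the transpose of $S$, and $\Gamma$ is the Hankel form
$$(g,h)\longmapsto\int_{\mathbf T}\langle\varphi g,\bar h\rangle,\qquad\varphi=z\Phi\in L^\infty(B(H)).$$
Our (1.3) and (1.4) become (0.5) and (1.7) of [Pi]. The sum in (1.4) must start at $n=1$, as the case $p=1$ shows.

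## §2. Wandering vectors

A vector $\theta\in H^2(H)$ is *wandering* if $(z^k\theta)_{k\ge0}$ is orthonormal. In that case $\|v\theta\|=\|v\|_2$ for every scalar polynomial $v$.

**Lemma 2.1.** *Let $0\ne g\in H^2(H)$, and let $\mathcal M$ be the closed span of $(z^kg)_{k\ge0}$. Then $\mathcal M$ has an orthonormal basis of the form $(z^k\theta)_{k\ge0}$.*

**Proof.** The subspace $z\mathcal M$ is closed, and $\mathcal M=\mathbf Cg+z\mathcal M$. Also $\bigcap_kz^k\mathcal M\subset\bigcap_kz^kH^2(H)=\{0\}$, so $z\mathcal M\neq\mathcal M$. Hence $\mathcal M=\mathbf C\theta\oplus z\mathcal M$ for a unit vector $\theta$. Iterating gives the orthogonal decomposition
$$\mathcal M=\mathbf C\theta\oplus\dots\oplus\mathbf Cz^{k-1}\theta\oplus z^k\mathcal M.$$
A vector of $\mathcal M$ orthogonal to all the $z^k\theta$ therefore lies in every $z^k\mathcal M$, and is zero. $\blacksquare$

From now on, assume (1.1) and (1.2). Every finite block of the series $\Phi$ with indices $n\ge k$ has norm at most $B/k$ on $\mathbf T$. So the series converges uniformly, and $\Gamma$ is bounded.

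**Lemma 2.2.** *If $\theta$ is wandering, then $\|\Gamma(v'\theta)\|\le B\|v\|_2$ for every scalar polynomial $v$.*

**Proof.** Let $v_n=\sum_{k\le n}\hat v(k)z^k$. Since $z^n$ divides $v'-v_n'$, the function $z^{-n}(v'-v_n')C_n\theta$ lies in $H^2(H)$ and is annihilated by $Q$. Thus
$$\Gamma(v'\theta)=\lim_{N\to\infty}Q\sum_{n\le N}\frac{m_n}{n}\,z^{-n}\,v_n'\,C_n\theta .$$
Apply (1.1) at each point $z\in\mathbf T$ to the scalars $\alpha_n=\frac{m_n}nz^{-n}v_n'(z)$, and integrate over $\mathbf T$. We obtain
$$\|\Gamma(v'\theta)\|^2\le\sum_{n\ge1}\frac{|m_n|^2}{n^2}\,\|v_n'\theta\|^2=\sum_{k\ge1}|\hat v(k)|^2\,k^2\sum_{n\ge k}\frac{|m_n|^2}{n^2}\le B^2\|v\|_2^2.\qquad\blacksquare$$

## §3. Proof of Theorem 1.1

Fix a polynomial $p$ and a nonzero $g\in H^2(H)$, and choose $\theta$ by Lemma 2.1. For any polynomial $v$, the product rule and (0.2) give
$$\Gamma(p'v\theta)=\Gamma\big((pv)'\theta\big)-p(X)\,\Gamma(v'\theta).$$
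Applying Lemma 2.2 to both terms yields
$$\|\Gamma(p'v\theta)\|\le B\|pv\|_2+B\|p\|_\infty\|v\|_2\le2B\|p\|_\infty\|v\theta\|.$$
Since $g$ is a limit of vectors $v\theta$, this proves (1.3).

Finally,
$$\Phi p'x=\sum_{n,k\ge1}\frac{m_n}n\,k\,\hat p(k)\,z^{k-1-n}C_nx.$$
The coefficient of $z^{-1}$ comes from the terms with $k=n$, which gives (1.4). $\blacksquare$

**Remark 3.1.** The BMO refinement in [Pi, Remark 3.1] also follows, if one quotes a scalar result. Put $I_pv(z)=\int_0^zp'(w)v(w)\,dw$. Pommerenke [Po] proved that $\|I_pv\|_2\le c\|p\|_{\rm BMO}\|v\|_2$ with an absolute constant $c$. Lemma 2.2, applied to $I_pv$, gives $\|\Gamma(p'v\theta)\|\le B\|I_pv\|_2$. Hence $\|\Gamma p'(S)\|\le cB\|p\|_{\rm BMO}$.

## §4. Interpretation on cyclic subspaces

Let $\mathcal M$ and $\theta$ be as in Lemma 2.1. By Lemma 2.2, the formula $Y(v\theta)=\Gamma(v'\theta)$ defines an operator $Y:\mathcal M\to H^2_-(H)$ of norm at most $B$. The identity $(zv)'=v+zv'$ says that $\Gamma=YS-XY$ on $\mathcal M$. Therefore, on the invariant subspace $H^2_-(H)\oplus\mathcal M$,
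$$T_\Gamma=\begin{pmatrix}I&Y\\0&I\end{pmatrix}\begin{pmatrix}X&0\\0&S\end{pmatrix}\begin{pmatrix}I&Y\\0&I\end{pmatrix}^{-1}.$$

So every vector lies in an invariant subspace on which $T_\Gamma$ is similar to a contraction, with similarity constant at most $(1+B)^2$. Polynomial boundedness can be tested one vector at a time, and so it needs nothing more. The operator $Y$ depends on $\mathcal M$, however. In the example of Corollary 1.2, no bounded operator solves $\Gamma=YS-XY$ on all of $H^2(H)$.

Gamal' [G, Lemma 1.3] deduced from polynomial boundedness and [DP] that these operators are similar to contractions on invariant subspaces of finite multiplicity. The argument above runs in the opposite direction: it proves the cyclic case directly and obtains polynomial boundedness from it.
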